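\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}\newcommand{\cD}{\mathcal D}\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathfrak g}\newcommand{\so}{\mathfrak{so}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}\newtheorem*{thmB}{Theorem B}\newtheorem*{thmC}{Theorem C}
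\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Small representations via Bessel operators:\\ Hilbert bundles and the inversion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hilgert, Kobayashi and M\"ollers integrated the Bessel operators of a simple real Jordan algebra to a unitary representation of the conformal group on $L^2(\cO)$, where $\cO$ is the minimal orbit of the structure group. Their theorem excludes $\so(p+1,q+1)$ with $p+q$ odd, $p,q\ge2$, and gives no formula for the action of the conformal inversion. We address both points. For $\R^{p,q}$ with $p,q\geq2$, $p+q\ge5$, we determine all equivariant Hilbert bundles over $\cO$ whose $L^2$-sections carry a unitary representation of the conformal group. Every excluded group has exactly one or exactly four irreducible models of this kind. For all other Jordan algebras of split rank at least two, and for every non-zero singular orbit, we find the integral kernel of the inversion. For the minimal orbit of a split Jordan algebra it is given by boundary values of a Hankel function.
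\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A small unitary representation of a simple Lie group may remain irreducible on a parabolic subgroup $Q$. Mackey theory then realizes it on an $L^2$-space over an orbit, and $Q$ acts by elementary formulas. This raises two questions: which representations of $Q$ occur in this way, and how does the rest of the group act?

We study these questions for conformal groups. Let $V$ be a simple real Jordan algebra whose maximal euclidean subalgebra is simple of rank $r_0\ge2$, and let $\tau$ be its trace form. Let $G$ be the \emph{simply connected} group whose Lie algebra is the conformal algebra $\g=\mathfrak n+\mathfrak l+\overline{\mathfrak n}$, and let $Q=LN$ be the analytic subgroup for $\mathfrak l+\mathfrak n$. On the minimal $L$-orbit $\cO\subset V$, the natural action of $\mathfrak l+\mathfrak n$ extends to $\g$ by means of the Bessel operator
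\[
\cB_\lambda=P\Big(\frac{\partial}{\partial x}\Big)x+\lambda\frac{\partial}{\partial x}.
\]
The main theorem of Hilgert--Kobayashi--M\"ollers \cite[Theorem A]{HKM} states that this action integrates to an irreducible unitary representation on $L^2(\cO)$, unless $V\cong\R^{p,q}$ with $p,q\ge2$ and $p+q$ odd.

Our first result settles the excluded family. For $V=\R^{p,q}$ the orbit $\cO$ is the isotropic cone. An $L$-equivariant Hilbert bundle $\cE_\sigma\to\cO$ is given by a unitary representation $\sigma$ of the stabilizer $M\ltimes(\R\ltimes\R^{p+q-2})$ of a point. Here $M$ is the cover of $\SO(p-1,q-1)_0$ with maximal compact subgroup $\Spin(p-1)\times\Spin(q-1)$, and we put $\varepsilon=(-1,-1)\in M$. We call a representation of $M$ \emph{conical} if its own spectrum, on the unipotent radical of the stabilizer of an isotropic line, lies in the isotropic cone.

\begin{thmA}[Theorems \ref{thm:ext} and \ref{thm:odd}, Proposition \ref{prop:lie}]
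Let $V=\R^{p,q}$ with $p,q\ge2$ and $p+q\ge5$.
\begin{enumerate}
\item[\rm(1)] The representation of $Q$ on $L^2(\cO,\cE_\sigma)$ extends to a unitary representation of $G$ if and only if $\sigma$ factors through a conical representation of $M$ with $\sigma(\varepsilon)=(-1)^{p+q}$. The extension is unique, and it is irreducible if and only if $\sigma$ is. The algebra $\overline{\mathfrak n}$ acts by the Bessel operators plus terms of lower order.
\item[\rm(2)] For $p+q$ odd, the number of irreducible $\sigma$ as in \textup{(1)} is one if $\min(p,q)$ is even and four if $\min(p,q)$ is odd.
\item[\rm(3)] In \textup{(2)}, if $\min(p,q)=2$, then $\cE_\sigma$ is the flat M\"obius line bundle, the lower order terms vanish, and the representation is minimal. If $\min(p,q)\ge3$, then $\cE_\sigma$ has infinite rank.
\end{enumerate}
\end{thmA}

Together with \cite{HKM}, this gives an irreducible $L^2$-model on the minimal orbit for \emph{every} $V$. For trivial $\sigma$, part (1) recovers the parity condition of \cite{HKM}, and shows that the excluded groups cannot be treated with scalar functions. For $\min(p,q)\geq3$ these groups have no minimal representation \cite{Vo}. For $\min(p,q)=2$, Frahm \cite{Fr} found a different $L^2$-model, based on the Heisenberg parabolic subgroup, in which $\g$ acts by operators of order up to three.

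Our second result makes the group action explicit in all the remaining cases. Fix a Jordan frame $c_1,\dots,c_{r_0}$ and $1\le k<r_0$, and put $c=c_1+\dots+c_k$ and $\cO_k=Lc$. Outside the excluded family, $G$ is known to act on $L^2(\cO_k)$ (Theorem \ref{thm:known}). The group $G$ is generated by $Q$ and the conformal inversion $j$. Let $A$ and $Z$ be the Peirce spaces of $c$ for the eigenvalues $1$ and $\frac12$, and put $\widehat f(b)=\int_{\cO_k}e^{i\tau(x,b)}f(x)\,d\mu(x)$.

\begin{thmB}[Theorem \ref{thm:inv}]
Assume that $V$ is not $\R^{p,q}$ with $p,q\ge2$ and $p+q$ odd. For every smooth vector $f\in L^2(\cO_k)$ and every $l\in L$,
\[
\pi(j)f(lc)=\frac{\gamma}{(2\pi)^{\dim A+\frac12\dim Z}}\,\lim_{\delta\downarrow0}\int_A e^{i\tau(a,c)-\delta|a|^2}\,w(a)\,\widehat f(la^{-1})\,da .
\]
Here $w(a)$ is a power of $|\det_A a|$ times a fourth root of unity, and $\gamma$ is an eighth root of unity. Both are given in \eqref{eq:const} and \eqref{eq:w}.
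\end{thmB}

Let $(d_0,d-d_0)$ be the signature of $\tau$ on an off-diagonal Peirce space.

\begin{thmC}[Theorem \ref{thm:hankel} and Corollary \ref{cor:loc}]
Assume in addition that $V$ is split and $k=1$. Put $\cK(z)=z^{(2-d)/4}H^{(1)}_{d/2-1}(2\sqrt z)$. Then $\pi(j)$ has the kernel
\[
\frac{\gamma\,e^{i\pi d/4}}{2\,(2\pi)^{(r_0-1)d/2}}\Big(\cK(\tau(x,y)+i0)+(-1)^{d-d_0}\,\overline{\cK(\tau(x,y)+i0)}\Big).
\]
If $V$ is not euclidean and $\g$ is not of type $A$, the kernel is not locally integrable.
\end{thmC}

The kernel was found by Kobayashi--Mano \cite{KM} for $\R^{p,q}$, and in \cite{HKMO,Mo} for euclidean $V$. The general case is left open at the end of \cite{HKM}, and is Problem 6.1 in \cite{Ko}. To our knowledge it had remained open, in particular for $E_{7(7)}$ and $E_7(\C)$. The last assertion of Theorem C answers the question that follows that problem in \cite{Ko}, for split $V$.

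Section \ref{s1} shows that a certain copy of $\mathfrak{sl}(2,\R)$ must act by the Weil representation in any extension from $Q$ to $G$. From this we derive Theorem A in Section \ref{s2}, and Theorems B and C in Section \ref{s3}. Section \ref{s4} compares results and methods with the literature.

\medskip\noindent Notation: $i=\sqrt{-1}$, $\cS$ is the Schwartz space, and $\cH^\infty$ is the space of smooth vectors in $\cH$.

\section{Orbits and the Weil representation}\label{s1}

We fix notation and describe the Mackey representations in Peirce coordinates. The structure theory used here is in \cite[Sections 1 and 2.1]{HKM} and \cite{FK}.

\subsection{Jordan algebras and the conformal group}

Let $\vartheta$ be a Cartan involution of $V$ fixing the frame. Norms and Lebesgue measures refer to the inner product $\tau(x,\vartheta y)$, and $T^\#$ is the adjoint of $T$ for $\tau$. Either $V$ is euclidean and $d=d_0$, or $d=2d_0$, or $V\cong\R^{p,q}$ with $p,q\ge2$, $d=p+q-2$ and $d_0=q-1$.

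Elements of $\g$ are triples $(a,T,b)$ with $a,b\in V$ and $T\in\mathfrak l$, and
\[
[(0,T,0),(a,0,0)]=(Ta,0,0),\qquad [(a,0,0),(0,0,b)]=(0,2a\Box b,0).
\]
Put $n_a=\exp(a,0,0)$. The $\mathfrak{sl}_2$-triples
\[
E_m=(c_m,0,0),\qquad H_m=(0,2c_m\Box c_m,0),\qquad F_m=(0,0,c_m)
\]
generate commuting subgroups $S_m\subset G$. Put $j_m=\exp\frac\pi2(E_m-F_m)$ and $j=j_1\cdots j_{r_0}$. For $l\in L$, the element $j^{-1}lj\in L$ acts on $V$ as $(l^\#)^{-1}$.

\subsection{Mackey representations}

The orbit $\cO_k$ carries a measure $\mu$ with $d\mu(lx)=\beta(l)^2d\mu(x)$. Here $\beta$ is the power of $\det(l|_V)$ with $\beta(\exp bH_m)=e^{bkd/2}$. By the polar integral formula in \cite[Section 1.2.3]{HKM}, $\mu$ is a tempered measure on $V$.

Let $\sigma$ be a unitary representation of $L_c=\{l\in L:l^\#c=c\}$ on a separable Hilbert space $\cH_\sigma$. The space $\cH=L^2(\cO_k,\cE_\sigma)$ consists of the $f:L\to\cH_\sigma$ with
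\[
f(sl)=\beta(s)\sigma(s)f(l)\quad(s\in L_c),\qquad \int\beta(l)^{-2}\|f(l)\|^2\,d\mu(l^\#c)<\infty .
\]
The group $Q$ acts unitarily by $\rho=\rho_\sigma$, where
\[
\rho(l')f(l)=f(ll'),\qquad \rho(n_a)f(l)=e^{i\tau(l^\#c,a)}f(l).
\]
By Mackey theory, $\sigma\mapsto\rho_\sigma$ preserves spaces of intertwining operators and yields every unitary representation of $Q$ whose $N$-spectrum is concentrated on $\cO_k$. For trivial $\sigma$ we identify $f$ with the function $l^\#c\mapsto\beta(l)^{-1}f(l)$ on $\cO_k$. This is the representation of \cite{HKM} conjugated by $f\mapsto f\circ\vartheta$. The following known result is used only in Section \ref{s3}.

\begin{theorem}[\cite{VR,DS,KO,HKM}; see also \cite{MS}]\label{thm:known}
If $\sigma$ is trivial and $V$ is not $\R^{p,q}$ with $p,q\ge2$ and $p+q$ odd, then $\rho$ extends to a unitary representation of $G$ on $L^2(\cO_k)$ for $1\le k<r_0$.
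\end{theorem}

For $z\in Z$ put $T_z=(0,2c\Box z,0)$. These elements commute, and $(\exp T_z)^\#$ is a Frobenius transformation \cite[VI.3]{FK}. It maps $a\in A$ to
\[
x(a,z)=a+2az+P(z)a .
\]
If $a$ is invertible in $A$, then $z\mapsto az$ is bijective on $Z$. So if the $A$-component of $x\in\cO_k$ is invertible, a unique Frobenius transformation removes its $Z$-component. The result lies in $A$, because $P(x)$ has rank $\dim A$ on $\cO_k$. Hence $x(a,z)$ identifies $\Omega\times Z$ with an open conull subset of $\cO_k$, where $\Omega=\cO_k\cap A$ is open in $A$. By invariance, $d\mu=\varphi(a)\,da\,dz$ with $\varphi$ smooth and positive. \emph{We normalize $\mu$ by $\varphi(c)=1$.}

Choose $l_a\in L$ with $l_a^\#c=a$ and $l_c=1$, measurably in $a\in\Omega$ and smoothly near $c$. Write $f(a,z)=\beta(l_a)^{-1}f(l_a\exp T_z)$. For $b\in A$ and $z'\in Z$ we have
\begin{equation}\label{eq:heis}
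\begin{aligned}
\rho(n_{b+z'})f(a,z)&=e^{i\tau(a,b)+2i\tau(az,z')}f(a,z),\\
\rho(\exp T_{z'})f(a,z)&=f(a,z+z').
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $f$ be a smooth vector for $\rho$. Then $f$ is smooth on $L$, and $a\mapsto f(a,\cdot)$ is continuous into $\cS(Z;\cH_\sigma)$ wherever $a\mapsto l_a$ is smooth. For trivial $\sigma$ this holds on all of $\Omega$.
\end{lemma}

\begin{proof}
Smoothness is Sobolev's lemma on $L$. By \eqref{eq:heis}, the coordinates of $z$ and the derivatives in $z$ act as combinations of operators $d\rho(X)$ with coefficients smooth in $a$. A derivative of $f(l_a\exp T_z)$ in $a$ has the form $d\rho(\Ad(\exp T_{-z})X(a))f$, and its coefficients are polynomial in $z$. Thus all derivatives of $f(a,z)$, multiplied by polynomials in $z$, are square integrable locally in $a$. Now apply Sobolev's lemma again. For trivial $\sigma$, the function $f(a,z)$ does not depend on the choice of $l_a$.
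\end{proof}

\subsection{The action of $S_m$ for $m>k$}

The elements in \eqref{eq:heis} generate the unipotent radical $U$ of the parabolic subgroup defined by $H_1+\dots+H_k$. For fixed $a$, formula \eqref{eq:heis} is a Schr\"odinger representation on $L^2(Z)$. Therefore $\rho(U)$ generates the von Neumann algebra
\[
\cM=L^\infty(\Omega)\otimes B(L^2(Z))\otimes1 .
\]
Decompose $Z=\bigoplus_{m>k}Z_m$, where $Z_m=\{z\in Z:c_mz=\frac12z\}$ has dimension $kd$. The Peirce rules give
\[
q_{a,m}(z_m):=\tau(x(a,z),c_m)=\tau(az_m,z_m).
\]
This is a non-degenerate quadratic form on $Z_m$. We write $\sgn q_{a,m}$ for its number of positive squares minus its number of negative squares. For $a=c$ the form is $\frac12\tau(z_m,z_m)$, and $\sgn q_{c,m}=k(2d_0-d)$.

\begin{proposition}\label{prop:weil}
Let $m>k$.
\begin{enumerate}
\item[\rm(1)] The universal cover of $S_m$ has a unique unitary representation $\omega_m$ with values in $\cM$ such that $\omega_m(g)\rho(n)\omega_m(g)^{-1}=\rho(gng^{-1})$ for $n\in U$. Over $a\in\Omega$ it is the Weil representation of $q_{a,m}$ in the variable $z_m$:
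\[
E_m\mapsto iq_{a,m},\qquad H_m\mapsto z_m\cdot\partial_{z_m}+\tfrac{kd}2,\qquad F_m\mapsto\tfrac i2\Delta_{a,m},
\]
where $\Delta_{a,m}$ is the Laplacian of the form $2q_{a,m}$.
\item[\rm(2)] Every unitary extension $\pi$ of $\rho$ to $G$ is given on $S_m$ by $\omega_m$. Hence $\pi$ is unique and has the same commutant as $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group $S_m$ centralizes $H_1+\dots+H_k$ and all $n_b$, $b\in A$. So it acts symplectically on the Heisenberg quotient of $U$ belonging to $a$. The metaplectic representation \cite[Chapter 4]{Fo} implements this action. Its Lie algebra acts by Weyl quantizations of quadratic forms, and such an operator is determined by its commutators with \eqref{eq:heis}. The first two displayed operators are of this kind and have the required commutators. Indeed, the first is $d\rho(E_m)$. Moreover $H_m$ has weight $1$ on $(Z_m,0,0)$, weight $-1$ on $T_{Z_m}$, and weight $0$ on the other Peirce components of $\operatorname{Lie}U$. The third member of the triple is determined by the first two. Two representations as in (1) differ by a homomorphism into the center of $\cM$, which is trivial because the group is perfect.

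(2) The operators $\omega_m(g)^{-1}\pi(g)$ commute with $\cM$, so they form a representation. It is trivial on $\exp\R E_m$, hence trivial. Finally, $Q$ and $S_m$ generate $G$.
\end{proof}

We shall use two standard formulas for the Weil representation:
\begin{align}
\omega_m(j_m^2)f(a,z)&=i^{\sgn q_{a,m}}f(a,z-2z_m),\label{eq:jsq}\\
\omega_m(j_m)f(c,z)&=\frac{e^{i\pi k(2d_0-d)/4}}{(2\pi)^{kd/2}}\int_{Z_m}e^{i\tau(z_m,z')}f(c,z-z_m+z')\,dz'.\label{eq:four}
\end{align}

\section{Construction of $L^2$-models on the isotropic cone}\label{s2}

In this section $V=\R^{p,q}$ with $p,q\ge2$ and $p+q\ge5$. Thus $k=1$, $c=c_1$ and $\Omega=\R^\times c_1$, which we identify with $\R^\times$. Put $S=S_2$ and $\omega=\omega_2$. By Proposition \ref{prop:weil}, we have to decide when $\rho$ and $\omega$ fit together. This will be decided inside a cover of $\SL(3,\R)$.

\subsection{The extension criterion}

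Write $\ip\cdot\cdot$ for the restriction of $\tau$ to $Z$. It has signature $(q-1,p-1)$. Put $R_z=(0,2z\Box c_1,0)$. On $V=\R c_1+Z+\R c_2$ we have
\begin{equation}\label{eq:TR}
\begin{aligned}
T_z&:\ c_2\mapsto z,\quad z'\mapsto\ip z{z'}c_1,\quad c_1\mapsto0,\\
R_z&:\ c_1\mapsto z,\quad z'\mapsto\ip z{z'}c_2,\quad c_2\mapsto0.
\end{aligned}
\end{equation}

For $a,b\ge1$ let $G_{a,b}$ be the preimage of $\SO(a,b)_0$ in the universal cover of $\SO(a',b')_0$, for any $a'\ge\max(a,3)$ and $b'\ge\max(b,3)$. Its maximal compact subgroup $\Spin(a)\times\Spin(b)$ contains the central element $\varepsilon=(-1,-1)$. Then
\[
G=G_{p+1,q+1},\qquad L_c=M\exp(\R H_2)\exp(R_Z),
\]
where $M\cong G_{p-1,q-1}$ is the preimage of $\SO(Z)_0$. The element $E_2-F_2$ rotates a positive and a negative plane of $\R^{p+1,q+1}$ with unit speed. Hence $j_2^4=\varepsilon$, and $S$ is the double cover of $\SL(2,\R)$. By \eqref{eq:jsq}, $\omega$ is a representation of $S$ with
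\begin{equation}\label{eq:eps}
\omega(\varepsilon)=(-1)^{p+q}.
\end{equation}

\begin{definition}
Let $a+b\ge3$. The unipotent radical of the stabilizer of an isotropic line in $G_{a,b}$ is the vector group $\R^{a-1,b-1}$. A unitary representation of $G_{a,b}$ is \emph{conical} if its spectral measure on this group is supported on the isotropic vectors, including $0$.
\end{definition}

All isotropic lines are conjugate, so the choice of the line is irrelevant.

\begin{theorem}\label{thm:ext}
The representation $\rho_\sigma$ extends to a unitary representation $\pi_\sigma$ of $G$ if and only if
\begin{enumerate}
\item[\rm(a)] $\sigma$ is trivial on $\exp(\R H_2)\exp(R_Z)$,
\item[\rm(b)] $\sigma(\varepsilon)=(-1)^{p+q}$,
\item[\rm(c)] $\sigma|_M$ is conical.
\end{enumerate}
The extension is unique, and it is irreducible if and only if $\sigma$ is.
\end{theorem}

The last sentence follows from Proposition \ref{prop:weil}(2). The rest is proved in the next three subsections.

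\subsection{Integration along an isotropic line}

Choose isotropic $u,u'\in Z$ with $\ip u{u'}=1$, and let $Y\subset Z$ be their orthogonal complement. For $y\in Y$ define $D_y\in\so(Z)$ by $D_yz=\ip uzy-\ip yzu$. The elements $\exp D_y$ form the unipotent radical of the stabilizer of $\R u$ in $M$. By the spectral theorem we may write
\[
\sigma(\exp D_y)=e^{i\ip\xi y},
\]
where $\xi$ is a $Y$-valued family of commuting self-adjoint operators. Condition (c) means $\ip\xi\xi=0$.

On $L^2(Y;\cH_\sigma)$, let $X(b)$ be multiplication by $e^{ib\ip\xi y}$, and let $\omega_Y$ be the Weil representation of $S$ for the form $\frac12\ip yy$. For a section $f$ put
\[
\Lambda f(y)=\int_\R f(1,y+su)\,ds,\qquad y\in Y.
\]
Let $\cD_1$ be the space of continuous sections with compact support in $\cO$. Let $\cD$ be the space of $f\in\cH$ for which $t\mapsto f(t,\cdot)$ is continuous into $\cS(Z;\cH_\sigma)$ near $t=1$. The map $\Lambda$ is defined on both spaces.

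\begin{lemma}\label{lem:Lambda}
Assume \textup{(a)}.
\begin{enumerate}
\item[\rm(1)] $\Lambda\omega(g)=\omega_Y(g)\Lambda$ on $\cD$, for $g\in S$.
\item[\rm(2)] $\Lambda\rho(g)=\omega_Y(g)\Lambda$ on $\cD_1$, for $g\in\exp(\R H_2)\exp(\R E_2)$.
\item[\rm(3)] $\Lambda\rho(\exp bR_u)=X(b)\Lambda$ on $\cD_1$ and on the smooth vectors of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\omega(\exp bE_2)$ and $\rho(\exp bE_2)$ multiply $f(1,y+su)$ by $e^{ib\ip yy/2}$. By Fourier inversion in $s$, the integral of the Fourier transform \eqref{eq:four} along $y+\R u$ is the Fourier transform of $\Lambda f$ on $Y$. The constants match, because $Z$ is the sum of $Y$ and a hyperbolic plane. This proves (1), since $j_2$ and $\exp\R E_2$ generate $S$.

From $[H_2,T_z]=-T_z$ we get, for any $\sigma$,
\begin{equation}\label{eq:H2}
\rho(\exp bH_2)f(1,z)=e^{bd/2}\sigma(\exp bH_2)f(1,e^bz).
\end{equation}
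With (a), integration along $u$ gives $e^{b(d-2)/2}\Lambda f(e^by)$, which proves (2).

For $z=y+su$, formula \eqref{eq:TR} gives $[T_z,R_u]=D_y$ and $[T_z,D_y]=\ip yyT_u$. Hence
\[
\Ad(\exp T_z)R_u=R_u+D_y+\tfrac12\ip yyT_u,
\]
and the three summands commute. It follows that
\[
\exp(T_z)\exp(bR_u)=\exp(bR_u)\exp(bD_y)\exp\big(T_{z+\frac b2\ip yyu}\big).
\]
The first two factors lie in $L_c$. Evaluating $f$ and integrating over $s$ gives (3).
\end{proof}

Write the standard module of $G$ as $\R v_1\oplus V\oplus\R v_1'$, with $v_1,v_1'$ isotropic and $\mathfrak n=v_1\wedge V$. Put $v_2=c_1$ and $v_3=u$. The vectors $v_1,v_2,v_3$ span an isotropic subspace which is dual to the span of $v_1',c_2,u'$. Let $\Gamma\subset G$ be the analytic subgroup for the corresponding $\mathfrak{sl}(3,\R)$. In terms of matrix units, and up to non-zero factors,
\[
E_2=e_{12},\quad F_2=e_{21},\quad (u',0,0)=e_{13},\quad T_{u'}=e_{23},\quad R_u=e_{32}.
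\]
As $\Gamma\supset S$, it is the double cover of $\SL(3,\R)$, with kernel $\{1,\varepsilon\}$.

Let $P_1$ and $P_2$ be the stabilizers in $G$ of $\R v_1$ and of $\R v_1+\R v_2$. They are the maximal parabolic subgroups omitting the simple restricted roots $\alpha_1$ (the root of $e_{12}$) and $\alpha_2$ (the root of $e_{23}$), respectively. Here we use $p+q\ge5$. The unipotent radical of $P_2$ is $U$. The stabilizer of the ray $\R_{>0}v_1$ is connected, because $S^p\times S^q$ is simply connected, so it equals $Q$. Therefore
\begin{equation}\label{eq:SQ}
P_1=Q\cup j_2^2Q,\qquad S\cap Q=\{1,\varepsilon\}\exp(\R H_2)\exp(\R E_2).
\end{equation}
From now on $l_t$, $t\in\R^\times$, is a smooth lift of $\diag(1,t,t^{-1})$ to $\Gamma$ with $l_1=1$. It satisfies $l_t^\#c=tc$, commutes with $H_2$, and normalizes $\exp T_Z$.

\subsection{Necessity of the conditions}

Let $\pi$ extend $\rho$. Then $\pi=\omega$ on $S$, so (b) follows from \eqref{eq:eps}. By Lemma \ref{lem:smooth} we have $\cH^\infty\subset\cD$. The values $f(1,0)$, $f\in\cH^\infty$, are dense in $\cH_\sigma$, because $\cH^\infty$ is dense and $L$-stable. Comparing \eqref{eq:H2} with Proposition \ref{prop:weil}(1) gives $\sigma(\exp bH_2)=1$. Conjugation by $\exp bH_2$ then gives $\sigma(\exp R_z)=\sigma(\exp e^bR_z)$. Letting $b\to-\infty$ proves (a).

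The elements $R_u\in\R e_{32}$ and $\Ad(j_2)R_u\in\R e_{31}$ commute. By Lemma \ref{lem:Lambda}, the group commutator of $X(b)$ and $\omega_Y(j_2)X(b')\omega_Y(j_2)^{-1}$ therefore fixes $\Lambda f$ for all $f\in\cH^\infty$. The second operator is translation by $\pm b'\xi$, so the commutator is $e^{\pm ibb'\ip\xi\xi}$. Applying this to $\pi(n_{b''u'})f$ at $y=0$, we see that $e^{ibb'\ip\xi\xi}$ fixes $\int e^{ib''s}f(1,su)\,ds$ for all $b''\in\R$. Hence it fixes $f(1,0)$. By density $\ip\xi\xi=0$, which is (c).

\subsection{Sufficiency of the conditions}

We use the following theorem of Tits. It is \cite[II.1.7, Theorem 8]{Se} combined with the Coxeter presentation of the Weyl group.

\begin{lemma}\label{lem:tits}
Let $B\subset G$ be a minimal parabolic subgroup. For each simple restricted root $\alpha$, let $w_\alpha$ represent its reflection, and put $P_{(\alpha)}=B\cup Bw_\alpha B$. Suppose that homomorphisms from the $P_{(\alpha)}$ into some group agree on $B$. They extend to $G$ if, for each pair $\alpha\ne\alpha'$, they respect the relation $(w_\alpha w_{\alpha'})^{n}=b_{\alpha\alpha'}\in B$. Here $n$ is the order of the product of the two reflections.
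\end{lemma}

Assume (a), (b) and (c).

\medskip\noindent\emph{Step 1: the group $P_2$.}
Let $L_2$ be the Levi factor of $P_2$ centralizing $H_1$. It normalizes $S$, and $S$ is transitive on the non-zero vectors of $\R v_1+\R v_2$. So $P_2=(L_2\cap Q)SU$. For $l\in L_2\cap Q$, the uniqueness in Proposition \ref{prop:weil}(1) gives $\rho(l)\omega(g)\rho(l)^{-1}=\omega(lgl^{-1})$.

Moreover $\rho=\omega$ on $S\cap Q$, as one checks on the three factors in \eqref{eq:SQ}. For $\varepsilon$ this is (b). For $H_2$ it follows from (a) and \eqref{eq:H2}, which holds over every $t$ since $l_t$ commutes with $H_2$. For $E_2$ it holds by construction. Thus $\pi_2(lgn)=\rho(l)\omega(g)\rho(n)$ is a well-defined representation of $P_2$, and it equals $\rho$ on $P_2\cap Q$.

\medskip\noindent\emph{Step 2: the group $\Gamma$.}
Put $\Gamma_1=\Gamma\cap Q$ and $\Gamma_2=\Gamma\cap P_2$. They act on $\cH$ by $\rho$ and $\pi_2$, and we write $g\cdot f$ for either action. We claim that these actions extend to a representation of $\Gamma$.

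The stabilizer of $v_3$ in $\Gamma$ is $\Gamma_0=S\ltimes\exp(\R e_{31}+\R e_{32})$. Consider the Heisenberg group of $Y\otimes\R^2$, acting on $L^2(Y)$ compatibly with $\omega_Y$. For an isotropic vector $\xi\in Y$, the subspace $\xi\otimes\R^2$ is an abelian subgroup normalized by $S$. By (c) we may integrate over the spectrum of $\xi$. We obtain a unitary representation $\zeta$ of $\Gamma_0$ on $L^2(Y;\cH_\sigma)$ with
\[
\zeta|_S=\omega_Y,\qquad\zeta(\exp bR_u)=X(b).
\]
Let $\Pi$ be the unitary representation of $\Gamma$ induced from $\zeta$. The map $g\mapsto g^{-1}v_3$ identifies $\Gamma_0\backslash\Gamma$ with $\R^3\setminus\{0\}$, and the invariant measure with Lebesgue measure. The elements
\[
g(b_1,b_2,t)=n_{b_1u'}\exp(T_{b_2u'})\,l_t\in\Gamma_1\cap\Gamma_2
\]
parametrize the vectors with non-zero third coordinate. In these parameters Lebesgue measure is a multiple of $db_1\,db_2\,dt/|t|$.

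Let $\cD_2$ be the space of $f$ for which $t\mapsto f(t,\cdot)$ is a continuous, compactly supported map $\R^\times\to\cS(Z;\cH_\sigma)$. For $\nu=1,2$ the space $\cD_\nu$ is $\Gamma_\nu$-stable. For $f\in\cD_\nu$ define, almost everywhere on $\Gamma$,
\[
\Phi_\nu f(g_0g)=\zeta(g_0)\Lambda(g\cdot f),\qquad g_0\in\Gamma_0,\ g\in\Gamma_\nu .
\]
We have $\Gamma_0\cap\Gamma_2=S$ and $\Gamma_0\cap\Gamma_1=(S\cap Q)\exp\R R_u$. So $\Phi_\nu f$ is well defined, by Lemma \ref{lem:Lambda} and the equality $\sigma(\varepsilon)=(-1)^{p+q}=\omega_Y(\varepsilon)$. By construction $\Phi_\nu$ is $\Gamma_\nu$-equivariant. Formula \eqref{eq:heis} gives
\[
\Lambda(g(b_1,b_2,1)\cdot f)(y)=\int_\R e^{ib_1s}f(1,y+su+b_2u')\,ds .
\]
By Plancherel's theorem,
\[
\|\Phi_\nu f\|^2=\mathrm{const}\int_{\R^\times}\int_Z\|f(\exp(T_z)l_t)\|^2\,dz\,\frac{dt}{|t|}=\mathrm{const}\,\|f\|^2 .
\]
The last equality holds because $dz\,dt/|t|$ is the right Haar measure of the group formed by the $\exp(T_z)l_t$ modulo $\varepsilon$, which is simply transitive on a conull subset of $\cO$.

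The maps $\Phi_1$ and $\Phi_2$ agree on the dense subspace $\cD_1\cap\cD_2$. So they extend to a single multiple of an isometry from $\cH$ into the space of $\Pi$, and it is equivariant for both $\Gamma_1$ and $\Gamma_2$. These groups generate $\Gamma$, so the image is $\Gamma$-stable. This proves the claim.

\medskip\noindent\emph{Step 3: the group $P_1$.}
The identity $\omega(j_2^2)\rho(g)\omega(j_2^2)^{-1}=\rho(j_2^2gj_2^{-2})$ holds for $g\in Q\cap P_2$ by Step 1, and for $g\in\Gamma_1$ by Step 2. These groups generate $Q$, because $\operatorname{Lie}Q=\operatorname{Lie}(Q\cap P_2)+R_Z$ and $\so(Z)$ acts irreducibly on $R_Z$. Also $\omega(j_2^2)^2=\rho(\varepsilon)$. By \eqref{eq:SQ}, $\rho$ extends to a representation $\pi_1$ of $P_1$ with $\pi_1(j_2^2)=\omega(j_2^2)$. It agrees with $\pi_2$ on $P_1\cap P_2$.

\medskip\noindent\emph{Step 4: the group $G$.}
In Lemma \ref{lem:tits}, use $\pi_2$ on $P_{(\alpha_1)}$ and $\pi_1$ on the other $P_{(\alpha)}$. Choose $w_{\alpha_1}\in S$ and $w_{\alpha_2}\in\Gamma_1$. For every pair other than $\{\alpha_1,\alpha_2\}$, the relation takes place in $P_1$ or in $P_2$. For $\{\alpha_1,\alpha_2\}$ it takes place in $\Gamma$, with right hand side in $\Gamma\cap B\subset\Gamma_2$, so it is respected by Step 2. We obtain a homomorphism from $G$ to the unitary group of $\cH$ that extends $\rho$. It is strongly continuous on $P_1$ and on the conjugate $\overline N$ of $N$. Hence it is continuous on the open set $\overline NP_1$, and so on $G$. This proves Theorem \ref{thm:ext}.\qed

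\subsection{The Lie algebra action and the odd case}

\begin{proposition}\label{prop:lie}
On smooth vectors, in the coordinates $(t,z)$ with $t>0$, the operator $d\pi_\sigma(0,0,v)$ is $i\tau(\cB_{d/2},v)$ plus a differential operator of order at most one with coefficients in $d\sigma(U(\so(Z)))$. The latter operator vanishes if $d\sigma=0$.
\end{proposition}

\begin{proof}
We have $x(t,z)=t(c_1+z+\frac12\ip zzc_2)$, and $d\pi_\sigma(F_2)=\frac i{2t}\Delta_z$ by Proposition \ref{prop:weil}. Let $b=b_1c_1+z'+b_2c_2$. Then $P(b)c_2=\frac12\ip{z'}{z'}c_1+b_2z'+b_2^2c_2$. So both $\frac1{2t}\Delta_z$ and $\tau(\cB_{d/2},c_2)$ multiply $e^{\tau(x,b)}$ by
\[
\tfrac t2\ip{z'+b_2z}{z'+b_2z}+\tfrac d2b_2 .
\]
This proves the claim for $v=c_2$. The algebra $\mathfrak l$ acts by the scalar operators of \cite{HKM} plus terms of order zero with values in $d\sigma(\so(Z))$. The scalar operators form a representation of $\g$ for all $p,q$ \cite[Section 2.2.1]{HKM}. Since $\overline{\mathfrak n}$ is spanned by iterated brackets of $\mathfrak l$ with $F_2$, the claim follows.
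\end{proof}

The $L$-translates of this chart cover $\cO$, so this describes the action everywhere.

\begin{theorem}\label{thm:odd}
Let $p+q$ be odd. Up to equivalence, the number of irreducible $\sigma$ for which $\rho_\sigma$ extends to $G$ is one if $\min(p,q)$ is even, and four if $\min(p,q)$ is odd. If $\min(p,q)\ge3$, these $\sigma$ are infinite-dimensional. If $\min(p,q)=2$, then $\cE_\sigma$ is the flat line bundle with holonomy $-1$ on $\cO\cong\R_{>0}\times S^1\times S^{p+q-3}$, and $\pi_\sigma$ is a minimal representation.
\end{theorem}

\begin{proof}
For $a+b$ odd, let $\cC(a,b)$ be the set of classes of irreducible conical representations of $G_{a,b}$ with $\varepsilon\mapsto-1$. We have to count $\cC(p-1,q-1)$.

Let $a,b\ge3$. A member of $\cC(a,b)$ is non-trivial, so by Moore's theorem it has no vector fixed by the unipotent radical. Its spectrum is therefore concentrated on the non-zero isotropic vectors, which form one orbit. By Mackey theory and Theorem \ref{thm:ext}, the map $\sigma\mapsto\pi_\sigma$ is a bijection
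\[
\cC(a-2,b-2)\longrightarrow\cC(a,b).
\]
By symmetry it remains to treat $a=1$ and $a=2$, with $b>a$.

For $a=1$ there are no non-zero isotropic vectors. So a conical representation is trivial on the identity component of $G_{1,b}=\{\pm1\}\times\Spin(1,b)_0$. Since $\varepsilon$ lies in the other component, $\cC(1,b)$ consists of one character.

For $a=2$ we use the classification of Angelopoulos--Laoues \cite[Section 2]{AL}, where conical representations are called massless. For odd $b\ge3$, the universal cover of $\SO(2,b)_0$ has exactly four non-trivial irreducible conical unitary representations. They are the lowest weight modules whose lowest $\so(2)\oplus\so(b)$-types are $(\frac{b-2}2,\text{trivial})$ and $(\frac{b-1}2,\text{spin})$, and their duals. These types show that all four descend to $G_{2,b}$ with $\varepsilon\mapsto-1$. This completes the count.

If $\min(p,q)\ge3$, then $M$ is connected, simple and non-compact, and $\sigma$ is non-trivial. Hence $\sigma$ is infinite-dimensional.

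Now let $p=2$, the case $q=2$ being symmetric. Then $\sigma$ is the character found above. A full rotation of $S^1$ lifts to $(-1,1)\in M$, so the holonomy is $-1$. By Proposition \ref{prop:lie}, $U(\g)$ acts through the algebra of differential operators with coefficients in $\C[t^{\pm1},z]$. Let $J$ be the kernel of this homomorphism. Since $J$ is $L$-stable, it annihilates $\cH^\infty$. Conversely, the smooth vectors are stable under multiplication by polynomials and have no common zero, so they realize all finite jets. Thus $J$ is the annihilator of $\cH^\infty$.

The algebra of differential operators above is a domain of Gelfand--Kirillov dimension $2(p+q-1)$. This is the dimension of the minimal nilpotent orbit of $\so(p+q+2,\C)$. So the primitive ideal $J$, which has infinite codimension, is completely prime, and its associated variety is the closure of that orbit. These properties characterize the Joseph ideal \cite[Section 2.2.2]{HKM}.
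\end{proof}

\section{The unitary inversion operator}\label{s3}

Let $V$ and $k$ be as in Theorem \ref{thm:known}, and let $\pi$ be the representation on $\cH=L^2(\cO_k)$. We write $j=j_{k+1}\cdots j_{r_0}\,j_c$ with $j_c=j_1\cdots j_k$. The factors $j_m$ with $m>k$ act by \eqref{eq:four}. We control $j_c$ by means of an $\overline N$-invariant functional. Put
\begin{equation}\label{eq:const}
\kappa=i^{k(2d_0-d)},\qquad\gamma=e^{i\pi k(r_0-k)(2d_0-d)/4}.
\end{equation}

\subsection{An invariant functional}

A smooth vector remains in $L^2$ after multiplication by any polynomial, and $\mu$ is tempered. By the Cauchy--Schwarz inequality all these products are integrable. So we may define
\[
I(f)=\int_{\cO_k}f\,d\mu,\qquad\widehat f(b)=I(\pi(n_b)f)\qquad(f\in\cH^\infty,\ b\in V).
\]
The function $\widehat f$ is smooth, and it is bounded together with each derivative.

\begin{lemma}\label{lem:I}
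For $l\in L$, $\overline n\in\overline N$ and $1\le m\le r_0$ we have
\[
I\circ\pi(l)=\beta(l)^{-1}I,\qquad I\circ\pi(\overline n)=I,\qquad I\circ\pi(j_m^2)=\kappa I .
\]
\end{lemma}

\begin{proof}
The first formula is the equivariance of $\mu$. By Proposition \ref{prop:weil}, $\exp bF_{r_0}$ acts on $f(a,\cdot)$ by $e^{ib\Delta_{a,r_0}/2}$, which preserves the integral of a Schwartz function. By Lemma \ref{lem:smooth} and Fubini's theorem it fixes $I$. The $L$-conjugates of $F_{r_0}$ span $\overline{\mathfrak n}$, and the second formula follows.

By \eqref{eq:jsq}, $I(\pi(j_{r_0}^2)f)=\int\psi f\,d\mu$ with $\psi(x(a,z))=i^{\sgn q_{a,r_0}}$. This functional determines $\psi$ almost everywhere: apply it to $\pi(n_b)f$ and use uniqueness of Fourier transforms. The element $j_{r_0}^2$ preserves the grading of $\g$, so it normalizes $L$ and fixes $\beta$. The functional therefore transforms under $L$ as $I$ does. Hence $\psi$ is $L$-invariant, and so it equals its value $\kappa$ near $c$. Finally, all $j_m$ are conjugate under $L$.
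\end{proof}

Let $K_A\subset L$ be the analytic subgroup for the skew-symmetric elements in the span of $A\Box A$. Every $a\in A$ can be written as
\[
a=g\sum_{m\le k}t_mc_m,\qquad g\in K_A,\ t_m\in\R .
\]
This is the conjugacy of Cartan subspaces for the compact symmetric pair of \cite[Section 2.1.2]{HKM}, applied to the simple Jordan algebra $A$. For invertible $a$ put
\begin{equation}\label{eq:w}
w(a)=\kappa^{\#\{m\,:\,t_m<0\}}\prod_{m\le k}|t_m|^{-kd/2}.
\end{equation}
This is well defined. The product is a power of $|\det_Aa|$. If $\kappa\ne1$, then $V$ is euclidean or $\R^{p,q}$, so $A$ is euclidean and the $t_m$ are the eigenvalues of $a$. Inverses $a^{-1}$ are always taken in $A$.

\begin{lemma}\label{lem:kelvin}
For $f\in\cH^\infty$ and invertible $a\in A$ we have $\widehat{\pi(j_c)f}(-a)=w(a)\widehat f(a^{-1})$.
\end{lemma}

\begin{proof}
For $t\ne0$ the following identity holds in $S_m$:
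\[
\exp(-tE_m)\,j_m=\exp(-t^{-1}F_m)\exp(\log|t|\,H_m)\,j_m^{1-\sgn t}\exp(t^{-1}E_m).
\]
In $\SL(2,\R)$ it is a matrix computation. In the universal cover it suffices by continuity to take $t=\pm1$. There it reduces to the standard relation $j_m=\exp(E_m)\exp(-F_m)\exp(E_m)$.

Write $a=ga_0$ with $a_0=\sum t_mc_m$. The element $g'=j_c^{-1}g^{-1}j_c$ lies in $K_A$ and acts on $A$ as $g^\#$. Hence $g'^{-1}a_0^{-1}=(ga_0)^{-1}=a^{-1}$. Multiplying the identities above over $m\le k$ gives, for some $\overline n\in\overline N$,
\[
n_{-a}j_c=g\,n_{-a_0}j_c\,g'=g\,\overline n\,\exp\Big(\sum_{m\le k}\log|t_m|\,H_m\Big)\Big(\prod_{t_m<0}j_m^2\Big)g'\,n_{a^{-1}} .
\]
Now apply Lemma \ref{lem:I}, noting that $\beta=1$ on $K_A$.
\end{proof}

\subsection{The inversion formula}

\begin{theorem}\label{thm:inv}
For $f\in\cH^\infty$ and $l\in L$, the function $w(a)\widehat f(la^{-1})$ is bounded, and
\[
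\pi(j)f(lc)=\frac{\gamma}{(2\pi)^{\dim A+\frac12\dim Z}}\,\lim_{\delta\downarrow0}\int_Ae^{i\tau(a,c)-\delta|a|^2}\,w(a)\,\widehat f(la^{-1})\,da .
\]
\end{theorem}

\begin{proof}
First let $l=1$, and put $h=\pi(j_c)f$. Boundedness follows from Lemma \ref{lem:kelvin}. The push-forward of $h\,d\mu$ under the Peirce projection $V\to A$ has the integrable density
\[
\mathcal Rh(a)=\varphi(a)\int_Zh(a,z)\,dz\quad(a\in\Omega),\qquad\mathcal Rh(a)=0\quad(a\notin\Omega).
\]
Its Fourier transform is $\widehat h|_A$, and it is continuous near $c$ by Lemma \ref{lem:smooth}. Gauss summation of the inverse Fourier transform gives
\[
\mathcal Rh(c)=(2\pi)^{-\dim A}\lim_{\delta\downarrow0}\int_Ae^{i\tau(a,c)-\delta|a|^2}\,\widehat h(-a)\,da .
\]
On the other hand, \eqref{eq:four} and $\varphi(c)=1$ give
\[
\pi(j)f(c)=\pi(j_{k+1}\cdots j_{r_0})h(c,0)=\gamma\,(2\pi)^{-\frac12\dim Z}\,\mathcal Rh(c).
\]
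Together with Lemma \ref{lem:kelvin} this proves the case $l=1$.

In general, choose $l'\in L$ acting on $V$ as $l^\#$. Then $l''=j^{-1}l'j$ acts as $l^{-1}$, and
\[
\pi(j)f(lc)=\beta(l)^{-1}\,\pi(j)\pi(l'')f(c),\qquad\widehat{\pi(l'')f}(b)=\beta(l)\widehat f(lb).
\]
Apply the first case to $\pi(l'')f$.
\end{proof}

\subsection{The kernel for the minimal orbit}

Let $V$ be split and $k=1$. For $\operatorname{Im}z>0$ put $\cK(z)=z^{(2-d)/4}H^{(1)}_{d/2-1}(2\sqrt z)$, with principal branches.

\begin{theorem}\label{thm:hankel}
For $f\in\cH^\infty$ and $y\in\cO$,
\begin{multline*}
\pi(j)f(y)=\frac{\gamma\,e^{i\pi d/4}}{2\,(2\pi)^{(r_0-1)d/2}}\\
\times\lim_{\delta\downarrow0}\int_\cO\Big(\cK(\tau(x,y)+i\delta)+(-1)^{d-d_0}\,\overline{\cK(\tau(x,y)+i\delta)}\Big)f(x)\,d\mu(x).
\end{multline*}
\end{theorem}

\begin{proof}
Here $A=\R c\cong\R$ and $\dim Z=(r_0-1)d$. The function $g(a)=w(a)\widehat f(y/a)$ is bounded and tends to $0$ at infinity, and $g'$ is integrable on $|a|\ge1$. Use dominated convergence on $|a|\le1$ and one integration by parts on $|a|\ge1$. This shows that the limit in Theorem \ref{thm:inv} equals
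\[
\int_\R e^{ia}g(a)\,da=\lim_{\delta\downarrow0}\int_\R e^{ia-\delta/|a|}g(a)\,da,
\]
where the integrals are improper. For fixed $\delta>0$, the same integration by parts shows that $\int_0^be^{i(a+(t+i\delta)/a)}a^{-d/2}da$ is $O(1+|t|)$, uniformly in $b$. So we may insert the definition of $\widehat f$ and integrate over $a$ first. The half-line $a>0$ gives the classical integral \cite[Section 6.21]{Wa}
\[
\int_0^\infty e^{i(a+z/a)}a^{-d/2}\,da=\pi e^{i\pi d/4}\cK(z),\qquad z=\tau(x,y)+i\delta .
\]
The half-line $a<0$ gives $\kappa$ times its complex conjugate. Finally, $\kappa e^{-i\pi d/2}=(-1)^{d-d_0}$.
\end{proof}

\begin{corollary}\label{cor:loc}
If $V$ is split and non-euclidean, and $\g$ is not of type $A$, then the distribution kernel of $\pi(j)$ is not locally integrable on $\cO\times\cO$.
\end{corollary}

\begin{proof}
By \cite{HKM}, $\g$ acts on the $\mathfrak k$-finite vectors by formally skew-symmetric differential operators. So $C_c^\infty(\cO)$ lies in the domain of every power of the Nelson Laplacian, and hence in $\cH^\infty$. Thus Theorem \ref{thm:hankel} computes the kernel.

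The subalgebra $\R c_1+V_{12}+\R c_2$ is some $\R^{p,q}$ with $p,q\ge2$. So $\cO$ contains an isotropic $u\in V_{12}$. We have $\tau(u,c_1)=0$, and by \eqref{eq:TR} the function $\tau(\cdot,c_1)$ is a submersion on $\cO$ at $u$. Near $(u,c_1)$ the kernel is therefore a non-zero multiple of the pull-back of $\cK(t+i0)\pm\overline{\cK(t+i0)}$ under a submersion. By the classification, $n=\frac d2-1$ is a positive integer, and
\begin{equation}\label{eq:sing}
\cK(z)=-\frac i\pi\sum_{s=0}^{n-1}\frac{(n-s-1)!}{s!}z^{s-n}+O(|\log z|)\qquad(z\to0).
\end{equation}
So the leading singularity is a non-zero multiple of $\delta_0^{(n-1)}(t)$ or of the finite part of $t^{-n}$, where $\delta_0$ is the Dirac measure.
\end{proof}

\begin{example}
For $\g=\mathfrak e_{7(7)}$ we have $r_0=3$, $d=8$ and $d_0=4$. The kernel is $(2\pi)^{-8}\operatorname{Re}\cK(\tau(x,y)+i0)$, and \eqref{eq:sing} gives
\[
\operatorname{Re}\cK(t+i0)=\mathbf 1_{t>0}\,t^{-3/2}J_3(2\sqrt t)-\tfrac12\delta_0(t)+\delta_0'(t)-\delta_0''(t).
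\]
\end{example}

\section{Relations with previous results}\label{s4}

\subsection{Small representations of orthogonal groups}

The argument of Proposition \ref{prop:weil} is familiar from Howe's theory of rank \cite{Ho}. Gluing representations of parabolic subgroups by a braid relation, or by Tits' theorem, is the method by which Kazhdan--Savin \cite{KS} and Torasso \cite{To} constructed minimal representations. Section \ref{s2} applies it to an arbitrary representation of the little group and finds the exact obstruction.

For the Lorentzian algebras $\R^{1,q}$, where $M$ is compact, the analogue of Theorem \ref{thm:ext} is due to Angelopoulos--Laoues \cite{AL}. For trivial $\sigma$ and $p+q$ even, the extension is that of Kobayashi--{\O}rsted \cite{KO}. Small unitary representations of covers of odd orthogonal groups were constructed algebraically by Loke--Savin \cite{LS}; see also \cite{Tr}. We expect the representations of Theorem \ref{thm:odd} to be among those studied there, but we do not prove this. What we claim as new is the criterion, the models on the cone, and their enumeration.

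\subsection{Fourier transforms on cones}

The operator $\mathcal F_\cO$ of \cite{HKM} is $\pi(j)$ followed by $f\mapsto f\circ\vartheta$ and a phase factor. The idea of factoring it through a Radon transform is due to Kobayashi--Mano \cite{KM}. For euclidean $V$ the kernel is a continuous Bessel function \cite{HKMO,Mo}. Combined with Corollary \ref{cor:loc}, this shows that for split $V$, and $\g$ not of type $A$, the kernel is locally integrable exactly for the highest and lowest weight modules.

Over $p$-adic fields, formulas of the same shape as the case $A=\R$ of Theorem \ref{thm:inv} are due to Gurevich--Kazhdan \cite{GK} for even orthogonal groups and to Gan--Gurevich \cite{GG} for split $E_7$.

Our inversion formula concerns the scalar models. For the bundles of Section \ref{s2}, the group action is determined by $\rho$ and Proposition \ref{prop:weil}, but we have not computed a kernel for $\pi_\sigma(j)$.

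\end{document}
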